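\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\def\phi{\varphi}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dc}{dc}

\title[Convolution algebras for elliptic Calogero-Moser systems]{Convolution algebras for elliptic Calogero-Moser systems of type $BC$}
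\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an explicit positive product formula, in every rank, for the eigenfunctions of a family of elliptic Calogero-Moser (Inozemtsev) Hamiltonians of type $BC$. The family depends on a division algebra $\RR$, $\CC$ or $\HH$, on a continuous dimension parameter, and on an arbitrary real elliptic parameter $m<1$. The formula is a matrix version of the addition theorem for Jacobi's elliptic function $\cd$. It defines compact commutative hypergroups whose characters are the eigenfunctions divided by the ground state. For $m=0$ these are the hypergroups of Remling and R\"osler for Heckman-Opdam polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Spherical functions satisfy a positive product formula, and it is an old question which eigenfunctions of integrable systems retain this property when there is no underlying group. For the Heckman-Opdam functions, which belong to the trigonometric and hyperbolic Calogero-Moser systems, the question is surveyed in \cite{RV26}. Positive Laplace representations were recently obtained for all root systems \cite{MS}, but product formulas in arbitrary rank are known only for special parameters. The main examples are the continuous series of type $BC$ which R\"osler \cite{R10} and Remling and R\"osler \cite{RR} derived from the non-compact and the compact Grassmannians, and their twists by characters in the complex case \cite{Vo,RV16}. All of them start from a product formula on a group and continue it analytically in a dimension parameter.

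These systems are degenerations of a single one, the elliptic system of type $BC$ due to Inozemtsev \cite{In,Os}. Its eigenfunctions are multivariable Heun functions. They are in general accessible only through perturbation theory \cite{KT,Ta03} and kernel function identities \cite{LT}; see \cite{HL} for a review. In one variable there are product identities for functions of Heun type \cite{KM}, and positive convolutions for the confluent case of spheroidal wave functions \cite{CMS}. Kontsevich and Odesskii \cite{KO} constructed algebraic multiplication kernels, mainly for Hitchin systems of type $GL_2$, and posed the problem of finding such kernels for other quantum integrable systems. To our knowledge no product formula, positive or not, has been found for an interacting elliptic Calogero-Moser system in arbitrary rank.

In this paper we show that the convolution algebras of \cite{RR} deform to the elliptic level. For every rank $q$, for $\FF=\RR,\CC,\HH$, for every real $p>2q-1$ or integral $p\geq q$, and for every elliptic parameter $m<1$, we obtain an explicit positive product formula (Theorem \ref{main}) and a commutative hypergroup on the alcove (Theorem \ref{hyper}). The Hamiltonian is that of the compact Grassmannians at $m=0$, and after rescaling it tends to that of the non-compact Grassmannians as $m\to-\infty$. The pair coupling is $\frac12$, $1$ or $2$ throughout. The problem of arbitrary couplings is not settled here.

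For $m\neq0$ we have no group formula to start from, even if $p$ is an integer. Instead, we introduce elliptic coordinates on the Grassmannian, with two subspaces as foci. They are the $2q$ eigenvalues of a quadratic matrix polynomial, and they split into two points $x,y$ of the alcove. The principal angles between the foci supply the third point $z$. The main step is the construction of a divergence-free tensor field which turns a flat ultrahyperbolic operator into the difference of the Hamiltonians in $x$ and $y$.

Several ideas are borrowed. For $q=1$ the coordinates are Jacobi's, in the form used by Sklyanin \cite{Sk} and by Kalnins and Miller \cite{KM}. Triples of subspaces underlie the formula of Dijksma and Koornwinder \cite{DK}. The passage from a commuting integral operator to a product formula, by evaluation at a corner, is the method of Carlen, Geronimo and Loss \cite{CGL}. Carlson's theorem is used as in \cite{R07,R10,RR}.

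The paper is arranged as follows. Section \ref{sec_H} introduces the Hamiltonian and shows that its spectrum is generically simple. In Section \ref{sec_coord} we develop the elliptic coordinates, and in Section \ref{sec_prod} we prove the product formula. Section \ref{sec_one} spells it out in rank one. The hypergroups and their duals are the subject of Section \ref{sec_hyper}.

\section{Fundamentals of the Inozemtsev system}\label{sec_H}

Let $\FF\in\{\RR,\CC,\HH\}$ and $d=\dim_\RR\FF$. We fix an integer $q\geq1$ and real numbers $p\geq q$ and $m<1$, and put
\[
k=\frac d2,\qquad a=k(p-q+1),\qquad \kappa=k(p+1)-1,\qquad \alpha=a-1,\qquad\beta=k-1.
\]
We use Jacobi's elliptic functions with parameter $m$ (the square of the modulus) and real quarter period $K$. As usual $\ns=1/\sn$ and $\cd=1/\dc=\cn/\dn$. Our Hamiltonian is
\begin{align}\label{H}
H=&-\sum_{i}\frac{\partial^2}{\partial u_i^2}+2k(k-1)\sum_{i<j}\bigl(\ns^2(u_i-u_j)+\ns^2(u_i+u_j)\bigr)\\
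&+\bigl(\alpha^2-\tfrac14\bigr)\sum_i\bigl(\ns^2u_i+m\sn^2u_i\bigr)+\bigl(\beta^2-\tfrac14\bigr)\sum_i\bigl(\dc^2u_i+m\cd^2u_i\bigr).\notag
\end{align}
Up to a constant, the four functions in the second line are the translates of the Weierstrass function by the half periods. Thus $H$ is the Inozemtsev Hamiltonian with pairwise equal boundary couplings. By means of $x_i=\sn^2u_i$ we identify the alcove $\{K\geq u_1\geq\ldots\geq u_q\geq0\}$ with
\[A=\{x\in\RR^q:1\geq x_1\geq\ldots\geq x_q\geq0\}.\]
Functions on $A$ are also regarded as symmetric functions on $[0,1]^q$. Let
\begin{gather*}
f(\sigma)=\sigma(1-\sigma)(1-m\sigma),\\
\Theta(x)=\prod_i|x_i|^{(2a-1)/4}\,|(1-x_i)(1-mx_i)|^{(2k-1)/4}\prod_{i<j}|x_i-x_j|^k,\\
d\omega(x)=2^q\Theta^2du=\prod_ix_i^{a-1}\bigl((1-x_i)(1-mx_i)\bigr)^{k-1}\prod_{i<j}|x_i-x_j|^{2k}\,dx.
\end{gather*}
We shall work with the algebraic form of $H$ (cf.\ \cite{Ta02}),
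\begin{align}\label{L}
L=\sum_if(x_i)\Bigl[\partial_i^2+\Bigl(\frac a{x_i}+\frac k{x_i-1}+\frac{km}{mx_i-1}&+\sum_{j\neq i}\frac{2k}{x_i-x_j}\Bigr)\partial_i\Bigr]\\
&+m\kappa kq\sum_ix_i.\notag
\end{align}

\begin{lemma}\label{gauge}
\begin{enumerate}
\item[\rm(a)] $-4\,\Theta L\Theta^{-1}=H+\mathrm{const}$.
\item[\rm(b)] Let $m\neq0$ and $\tilde y_i=1/(my_i)$. Then
$L_{\tilde y}\bigl(\prod_iy_i^\kappa\cdot G(y)\bigr)=\prod_iy_i^\kappa\cdot(LG)(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side is a Schr\"odinger operator in $u$ with potential
\[\frac4\Theta\sum_i\bigl(f(x_i)\partial_i^2+\tfrac12f'(x_i)\partial_i\bigr)\Theta-4m\kappa kq\sum_ix_i.\]
This is a symmetric rational function of $x$. Its leading term at $x_i=x_j$ is $4k(k-1)(f(x_i)+f(x_j))/(x_i-x_j)^2$, and its principal parts at $x_i=0,1,1/m,\infty$ are
\[\frac{\alpha^2-\frac14}{x_i},\qquad\frac{(\beta^2-\frac14)(1-m)}{1-x_i},\qquad\frac{(\beta^2-\frac14)(1-m)}{mx_i-1},\qquad\bigl(\alpha^2-\tfrac14\bigr)mx_i.\]
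For the last one, note that $(\alpha+2kq)^2-4\kappa kq=\alpha^2$. The potential of $H$ has the same properties, because $\cd^2u_i=(1-x_i)/(1-mx_i)$ and
\[\ns^2(u_i-u_j)+\ns^2(u_i+u_j)=\frac{2(f(x_i)+f(x_j))}{(x_i-x_j)^2}-2m(x_i+x_j)+\mathrm{const}.\]
A symmetric function has no simple pole along $x_i=x_j$. Hence the difference of the potentials is a polynomial which is bounded in each variable, and so it is constant.

(b) The coefficients of $H$ are rational in $x$ and $m$, and $H$ is invariant under $x_i\mapsto1/(mx_i)$, which shifts all $u_i$ by a half period. Now use (a) and the relation $\Theta(\tilde y)=\mathrm{const}\cdot\Theta(y)\prod_iy_i^{-\kappa}$.
\end{proof}

Let $L_0$ be the operator $L$ for $m=0$. Then $4L_0$ is the Heckman-Opdam Laplacian of type $BC_q$ with the multiplicities $(d(p-q),d-1,d)$ of \cite{RR}. It has an orthogonal basis of eigenfunctions consisting of symmetric polynomials. By \cite[Theorem 3.9 and Proposition 3.10]{RRheat} it generates a strongly continuous Markov semigroup on $C(A)$, whose kernel is continuous and strictly positive at positive times. As in \cite{KT,Ta03}, we treat $L$ as a perturbation of $L_0$.

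\begin{lemma}\label{spectral}
The operator $L$ on symmetric polynomials is essentially self-adjoint in $L^2(A,\omega)$. Its closure is bounded above and has compact resolvent. The eigenfunctions are continuous and span a dense subspace of $C(A)$. The largest eigenvalue is simple and has a strictly positive eigenfunction.
\end{lemma}

\begin{proof}
On symmetric functions, $L$ is continuous from $C^2([0,1]^q)$ to $C([0,1]^q)$. We may therefore replace polynomials by smooth symmetric functions without changing the closure.

Put $c=2K/\pi$, $u_i=c\theta_i$ and $t_i=\sin^2\theta_i$. The function $\sn^2(c\theta)$ is even, $\pi$-periodic and analytic, and its only critical points are the nondegenerate ones in $\frac\pi2\mathbb Z$. Hence $t_i\mapsto x_i$ is an analytic diffeomorphism of $[0,1]$, which depends analytically on $m$. So $\Theta(x)=e^{g(t)}\Theta|_{m=0}(t)$ with $g$ symmetric in $t$ and analytic in $(t,m)$, and in the variables $t$ we have
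\begin{equation}\label{pert}
c^2e^{g}Le^{-g}=L_0-V_m,\qquad V_m=e^{-g}L_0e^g-c^2m\kappa kq\sum_ix_i.
\end{equation}
The function $V_m$ is analytic on $[0,1]^q\times(-\infty,1)$. Up to a constant factor, \eqref{pert} is a unitary equivalence of $L$ with a bounded perturbation of $L_0$. This proves the first two assertions.

The semigroup $\Phi_s=e^{s(L_0-V_m)}$ is strongly continuous on $C(A)$, and Trotter's formula gives
\[e^{-s\|V_m\|_\infty}e^{sL_0}F\leq\Phi_sF\leq e^{s\|V_m\|_\infty}e^{sL_0}F\qquad(F\geq0).\]
Thus $\Phi_s$ maps $L^2$ boundedly into $C(A)$ for $s>0$. So the eigenfunctions are continuous and the eigenfunction expansion of $\Phi_sF$ converges uniformly. Letting $s\to0$ gives the density. By the lower bound, $\Phi_sF$ is strictly positive for nonzero $F\geq0$. The last assertion now follows from the Perron-Frobenius theorem.
\end{proof}

From now on $L$ denotes the closure, and $H$ the corresponding self-adjoint operator in $L^2(A,du)$. The eigenfunctions of $H$ are those of $L$ multiplied by $\Theta$. The spectrum of $L_0$ can be degenerate for all $p$, but the elliptic deformation splits it.

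\begin{proposition}\label{simple}
If $p$ is transcendental, then $L$ has simple spectrum for all but countably many $m<1$.
\end{proposition}

\begin{proof}
We have $c^2\ns^2(c\theta)=\sin^{-2}\theta+m/2+O(m^2)$ and $\dc^2u=\ns^2(u+K)$. Inserting this into \eqref{H} gives
\begin{equation}\label{first}
\partial_mV_m\big|_{m=0}=\tfrac14(\alpha^2-\beta^2)\,e+\mathrm{const},\qquad e=t_1+\ldots+t_q,
\end{equation}
where $\alpha^2\neq\beta^2$. We compute the compression of $e$ to the eigenspaces of $L_0$.

Let $J_\lambda$ be the monic Jack polynomials in $q$ variables with parameter $1/k$. For a box $s=(i,j)$ put $c_s=j-1+k(q-i)$. We use the following facts \cite{St,Kan}. The polynomial $J_\lambda$ is an eigenfunction of
\[D_2=\sum_it_i^2\partial_i^2+2k\sum_{i\neq j}\frac{t_i^2}{t_i-t_j}\partial_i\]
with eigenvalue $2\sum_{s\in\lambda}c_s$. With $\partial=\sum_i\partial_i$,
\[eJ_\lambda=\sum_\nu\psi_{\nu/\lambda}J_\nu,\qquad\partial J_\lambda=\sum_\mu\gamma_{\lambda/\mu}J_\mu.\]
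Here $\nu$ and $\mu$ run through the partitions with at most $q$ rows obtained by adding and removing one box, respectively, and all coefficients are positive rational numbers.

Now $L_0=\frac12[\partial,D_2]+a\partial-D_2-(a+k)\sum_it_i\partial_i$. This operator is triangular in the Jack basis, with diagonal entries $-\sum_{s\in\lambda}(a+k+2c_s)$. Since $a$ is irrational, such an entry determines $|\lambda|$. Hence $L_0$ has the eigenbasis
\[R_\lambda=J_\lambda-\sum_\mu r_{\lambda/\mu}\gamma_{\lambda/\mu}J_\mu+\text{terms of lower degree},\qquad r_s=\frac{a+c_s}{a+k+2c_s}.\]
If $|\hat\lambda|=|\lambda|$, then the coefficient of $R_{\hat\lambda}$ in $eR_\lambda$ is
\begin{equation}\label{diag}
\sum_\nu r_{\nu/\hat\lambda}\,\psi_{\nu/\lambda}\gamma_{\nu/\hat\lambda}-\sum_\mu r_{\lambda/\mu}\,\gamma_{\lambda/\mu}\psi_{\hat\lambda/\mu}.
\end{equation}
For $\hat\lambda\neq\lambda$ only $\nu=\lambda\cup\hat\lambda$ and $\mu=\lambda\cap\hat\lambda$ can contribute. The boxes $\nu/\hat\lambda$ and $\lambda/\mu$ then coincide, and \eqref{diag} vanishes because $[\partial,e]=q$.

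For $\hat\lambda=\lambda$, the expression \eqref{diag} is a rational function $b_\lambda\in\mathbb Q(a)$. Along the rim of $\lambda$, addable and removable boxes alternate and their values $c_s$ decrease strictly. So each of these boxes gives a pole of $b_\lambda$ at $a=-k-2c_s$, and there are no other poles. Read in order, these values $c_s$ determine the parts of $\lambda$ and their multiplicities. The functions $b_\lambda$ are thus pairwise distinct, and so are their values at a transcendental point.

It follows that the compression of \eqref{first} to each eigenspace of $L_0$ has simple spectrum. By Rellich's theorem \cite[Theorem VII.3.9]{Kat}, the eigenvalues of $L_0-V_m$, counted with multiplicity, are given by analytic functions on $(-\infty,1)$. Their derivatives at $0$ are the negatives of the eigenvalues of these compressions. Any two of the functions thus differ in their value or their derivative at $0$, and so they agree only on a discrete set.
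\end{proof}

\section{Compact Grassmannians and their elliptic coordinates}\label{sec_coord}

Let $M_{r,q}$ be the space of $r\times q$ matrices over $\FF$, and let $U(q)$ and $GL(q)$ be the unitary and the general linear group over $\FF$. We write $\tr$ for the real part of the trace. The determinant of a Hermitian $q\times q$ matrix is the product of its $q$ eigenvalues. The space of these matrices has dimension $qn_0$ with $n_0=k(q-1)+1$. We put $n=p+q$, so that $\kappa=kn-n_0$.

We freely use the standard integration formulas from \cite{FK}. The spectrum of a Lebesgue distributed Hermitian matrix has density proportional to $\prod_{i<j}|x_i-x_j|^{2k}$. For $r\geq q$, the map $b\mapsto b^*b$ takes Lebesgue measure on $M_{r,q}$ to a multiple of $(\det T)^{kr-n_0}dT$.

Let $X,Y$ be Hermitian with $0\leq X,Y\leq1$ and with spectra $x,y\in A$. Define
\begin{equation}\label{SC}
\begin{aligned}
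S&=(1-m)(1-mXY)^{-1}X,& C&=(1-mY)(1-mXY)^{-1}(1-X),\\
S'&=(1-m)(1-mYX)^{-1}Y,& C'&=(1-mX)(1-mYX)^{-1}(1-Y),
\end{aligned}
\end{equation}
as well as the positive numbers
\begin{equation}\label{DeltaR}
\Delta=\det\bigl(1-mX^{1/2}YX^{1/2}\bigr),\qquad R=\prod_{i,j=1}^q(1-mx_iy_j).
\end{equation}
For $m=0$ the four matrices are $X,1-X,Y,1-Y$. In the rest of this section let $m\neq0$. The quadratic polynomial $N(\sigma)=(1-m\sigma Y)(1-mXY)^{-1}(\sigma-X)$ satisfies
\begin{equation}\label{Ninv}
N(\sigma)^{-1}=(\sigma-X)^{-1}+mY(1-m\sigma Y)^{-1},
\end{equation}
so its coefficients are Hermitian. Its values at $0,1,1/m$ are $S/(m-1)$, $C$, $C'/m$, and its leading coefficient is $mS'/(m-1)$. Interpolation gives
\begin{align}
(1-m)N(\sigma)&=-(1-\sigma)(1-m\sigma)S+\sigma(1-m\sigma)C-m\sigma(1-\sigma)C'\label{N1}\\
&=-(1-\sigma)S+(1-m)\sigma C+m\sigma(1-\sigma)S'.\label{N2}
\end{align}
Comparing leading coefficients, we find $S+C=S'+C'$. By \eqref{Ninv} and continuity, $S$ and $C$ are positive semidefinite, and by symmetry so are $S'$ and $C'$. Moreover $\ker S=\ker X$ and $\ker C=\ker(1-X)$. Therefore \eqref{SC} is a point of the cone
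\[\Gamma=\{(S,C,S',C'):\ S,C,S',C'\geq0,\ \ E:=S+C=S'+C'>0\}.\]
We regard $\Gamma$ as a subset of the space of Hermitian triples $(S,C,C')$. The group $GL(q)$ acts on it by simultaneous congruence.

\begin{lemma}\label{coord}
\begin{enumerate}
\item[\rm(a)] Every point of $\Gamma$ has the form $g^*(S,C,S',C')g$ with $g\in GL(q)$ and $S,C,S',C'$ as in \eqref{SC}. The triple $(g,X,Y)$ is unique up to replacing it by $(vg,vXv^*,vYv^*)$ with $v\in U(q)$. With the normalization $g=\Lambda^{1/2}$, where $\Lambda:=g^*g$, the matrices $\Lambda,X,Y$ extend to analytic functions on a neighborhood of $\Gamma$.
\item[\rm(b)] On the slice $\{(P,1-P,Q,1-Q):0\leq P,Q\leq1\}\subset\Gamma$ consider the measure
\begin{equation}\label{beta}
(\det P\det Q)^{a-1}\bigl(\det(1-P)\det(1-Q)\bigr)^{k-1}dP\,dQ.
\end{equation}
On $GL(q)$-invariant functions it agrees, up to a constant factor, with
\[(\det E)^{-kn-\kappa}R^{2k}\Delta^{-2kq-2\kappa}\,d\omega(x)\,d\omega(y)\,dv.\]
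Here $dv$ is the normalized Haar measure of $U(q)$, and all functions are evaluated at the point \eqref{SC} with $X=\diag x$ and $Y=v(\diag y)v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a variant of the factorization of hyperbolic pencils \cite{Ma}. Given a point of $\Gamma$, define $N$ by \eqref{N1}, or equivalently by \eqref{N2}. The arcs $[0,1]$ and $\{1/(my):0\leq y\leq1\}$ leave two gaps in the real projective line. On the gap starting at $1$ we have $N>0$, by \eqref{N1} if $m>0$ and by \eqref{N2} if $m<0$. On the gap ending at $0$ we have $N<0$, by the other one of the two formulas.

Choose a M\"obius substitution $\sigma=\sigma(\tau)$ from $SL(2,\RR)$ which sends $\infty$ into the first gap and $0$ into the second. Then
\[\hat N(\tau):=N(\sigma(\tau))/\sigma'(\tau)=\tau^2A_2+\tau A_1-A_0\qquad\text{with }A_0,A_2>0.\]
After a congruence we may assume $A_2=1$. Write $A_0=c^*c$. The Hermitian matrix
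\[\mathcal H=\begin{pmatrix}-A_1&c^*\\c&0\end{pmatrix}\]
has $q$ positive and $q$ negative eigenvalues, which we collect in diagonal matrices $\tau_\pm$. Let $U_\pm$ and $V_\pm$ be the upper and lower halves of the corresponding matrices of orthonormal eigenvectors. The upper left block of $(\tau-\mathcal H)^{-1}$ is $\tau\hat N(\tau)^{-1}$. Comparing residues, and putting $w_\pm=U_\pm|\tau_\pm|^{-1/2}$, we obtain
\[\hat N(\tau)^{-1}=w_+(\tau-\tau_+)^{-1}w_+^*-w_-(\tau-\tau_-)^{-1}w_-^*.\]
The decay at infinity forces $w_+w_+^*=w_-w_-^*$. This matrix is invertible because $U_+U_+^*+U_-U_-^*=1$. So $w_\pm=g^{-1}o_\pm$ with unitary $o_\pm$, and
\begin{equation}\label{hat}
\hat N(\tau)^{-1}=g^{-1}\bigl[(\tau-\hat X)^{-1}-(\tau-\hat Y)^{-1}\bigr](g^*)^{-1},
\end{equation}
where $\hat X=o_+\tau_+o_+^*$ and $\hat Y=o_-\tau_-o_-^*$.

The bracket in \eqref{hat}, multiplied by $d\tau$, is M\"obius invariant. So $gN^{-1}g^*$ has the form \eqref{Ninv} with $X=\sigma(\hat X)$ and $Y=(1/m\sigma)(\hat Y)$. As $N$ is definite on the gaps, $0\leq X,Y\leq1$. Conversely, the integrals of $\hat N^{-1}$ and $\tau\hat N^{-1}$ around the positive and the negative poles recover $\Lambda$, $\hat X$ and $\hat Y$ when $g=\Lambda^{1/2}$. This gives uniqueness and analyticity.

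(b) We omit constant factors and integrate invariant functions only. On the slice $A_2=1$ we have
\[dA_0\,dA_1=\Pi^{1-k}\,\delta(\mathcal H_{22})\,d\mathcal H,\qquad\Pi=\det A_0=|\det\tau_+\det\tau_-|,\]
where $\mathcal H$ runs through all Hermitian matrices of size $2q$ and $\mathcal H_{22}$ is its lower right block. Diagonalize $\mathcal H$. The Jacobian consists of the Vandermonde factors of $\tau_+$ and $\tau_-$ and of $\hat R^{2k}$, with $\hat R=\prod_{i,j}(\tau_{+,i}-\tau_{-,j})$. The pair $(V_+,V_-)$ is distributed according to $\delta(V_+V_+^*+V_-V_-^*-1)\,dV_+dV_-$.

Substitute $W_\pm=\pm V_\pm|\tau_\pm|^{1/2}=cw_\pm$. This produces a factor $\Pi^{-kq}$, and $\mathcal H_{22}=W_+W_+^*-W_-W_-^*$. Writing $W_\pm=bo_\pm$, we have
\[\delta(W_+W_+^*-W_-W_-^*)\,dW_+dW_-=\det(bb^*)^{k-1}\,db\,do_+do_-.\]
With $M=\hat X-\hat Y$, the remaining integral over $b$ is
\[\int\det(bb^*)^{k-1}\,\delta\bigl(b(\hat X^{-1}-\hat Y^{-1})b^*-1\bigr)\,db=(\det M/\Pi)^{1-k-kq}.\]
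The powers of $\Pi$ cancel, and so $dA_0\,dA_1=\hat R^{2k}(\det M)^{n_0-2kq}\,d\hat X\,d\hat Y$.

On this slice $\det\Lambda=\det M$. Hence the invariant measure $(\det\Lambda)^{-3n_0}dN$, with $dN$ the Lebesgue measure on $\Gamma$, induces on $\Gamma/GL(q)$ the measure
\[\hat R^{2k}(\det M)^{-2kq-2n_0}\,d\hat X\,d\hat Y=R^{2k}\Delta^{-2kq-2n_0}\,dX\,dY.\]
The equality holds because $\hat R/(\det M)^q$ and $(\det M)^{-2n_0}d\hat Xd\hat Y$ are M\"obius invariant. On the other hand, $dP\,dQ$ is induced by $(\det E)^{-3n_0}dN$. It remains to insert
\[\det P=\frac{(1-m)^q\det X}{\Delta\det E},\qquad\det(1-P)=\frac{\det(1-X)\det(1-mY)}{\Delta\det E}\]
and their analogues for $Q$, and to use $a+k-2=kn-2n_0$.
\end{proof}

By part (a), we may regard $x,y,\Delta,R$ as invariant functions on $\Gamma$.

Now let $p$ be an integer. On the space $M_{p+2q,q}$ of matrices $\mathbf u$ with blocks $\mathbf u_1,\mathbf u_2,\mathbf u_3$ of heights $p,q,q$, put
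\[S=\mathbf u_1^*\mathbf u_1,\qquad C=\mathbf u_2^*\mathbf u_2,\qquad C'=\mathbf u_3^*\mathbf u_3,\qquad\mathbf u^\dagger=(\mathbf u_1^*,\mathbf u_2^*,-\mathbf u_3^*).\]
Then $S'=\mathbf u^\dagger\mathbf u$. The gradient $\nabla$ and the Laplacian $\square=\dv\nabla$ will refer to the indefinite form $\langle Z,Z'\rangle=\tr Z^\dagger Z'$. In sums over $Z$, the matrix $Z$ runs through the standard real basis, and $\epsilon_Z=\langle Z,Z\rangle=\pm1$. A function $\TT$ with values in the Hermitian $q\times q$ matrices defines a symmetric contravariant tensor field with components $\epsilon_Z\epsilon_{Z'}\langle Z\TT,Z'\rangle$. Its divergence is the vector field
\[\dv\TT=\sum_Z\epsilon_Z\,Z\,\partial_Z\TT.\]
Under the linear map $\mathbf u\mapsto\mathbf ug$ this tensor transforms by $\TT\mapsto g^*\TT g$.

\begin{proposition}\label{key}
For symmetric polynomials $F$ and $G$ let
\[\TT=\rho\,F(x)G(y)\,\Lambda,\qquad\rho=(\det\Lambda)^{-kn}R^{-k}\Delta^{\kappa+kq}.\]
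Then at all points $\mathbf u$ over $\Gamma$,
\[\dv\dv\TT=\frac{4\rho}{1-m}\bigl((LF)(x)G(y)-F(x)(LG)(y)\bigr).\]
\end{proposition}

\begin{proof}
By equivariance it suffices to compute at a point where $\Lambda=1$. By continuity we may assume that $X$ and $Y$ have simple spectra in $(0,1)$. Put $\tilde Y=(mY)^{-1}$, with spectrum $\tilde y$, and
\begin{gather*}
r_X=(\sigma-X)^{-1},\qquad r_Y=(\sigma-\tilde Y)^{-1},\qquad\tilde f=f/(m-1),\\
r=\bigl(\sigma-\diag(0_p,1_q,m^{-1}1_q)\bigr)^{-1},\qquad B=\mathbf u^\dagger r\,\mathbf u.
\end{gather*}
Then $N=\tilde fB$ by \eqref{N1}, and $N^{-1}=r_X-r_Y$ by \eqref{Ninv}. Since $\tilde fr$ is a polynomial in $\sigma$, there is a partial fraction expansion
\[\Xi(\sigma):=r\,\mathbf uB^{-1}=\tilde fr\,\mathbf uN^{-1}=\mathbf uS'^{-1}+\xi r_X-\eta r_Y\]
with $\xi,\eta\in M_{p+2q,q}$. Further,
\begin{equation}\label{logB}
\log|\det B|=\log\det S'+\sum_i\log|\sigma-x_i|+\sum_j\log|\sigma-\tilde y_j|
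\end{equation}
up to a term independent of $\mathbf u$. The gradient of the left side is $2\Xi$. Hence
\begin{equation}\label{grads}
\nabla\log\det S'=2\mathbf uS'^{-1},\quad\sum_i\frac{\nabla x_i}{\sigma-x_i}=-2\xi r_X,\quad\sum_j\frac{\nabla\tilde y_j}{\sigma-\tilde y_j}=2\eta r_Y.
\end{equation}
For $s\in\FF$, summation over the standard real basis of $\FF$ gives $\sum_ees\bar e=d\,\mathrm{Re}\,s$ and $\sum_eese=(2-d)\bar s$. So for matrices $\Phi$ of the appropriate sizes,
\begin{equation}\label{contr}
\begin{gathered}
\sum_Z\epsilon_ZZ\Phi Z^\dagger=d\tr\Phi\cdot1,\qquad\sum_Z\epsilon_ZZ^\dagger\Phi Z=d\tr\Phi\cdot1,\\
\sum_Z\epsilon_ZZ\Phi^\dagger Z=(2-d)\Phi.
\end{gathered}
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{free}
\dv(\rho_0\Lambda)=0,\qquad\text{where }\rho_0=(\det\Lambda)^{k-1}(\det S')^{-kq}\prod_{i,j}|x_i-\tilde y_j|^{-k}.
\end{equation}
Write $\oint$ for the sum of the residues in $[0,1]$. Near our point $\Lambda^{-1}=\oint N^{-1}$, and $-\partial_ZN^{-1}$ is the sum of $N^{-1}Z^\dagger\Xi$ and its adjoint. Terms containing $r_X$ twice have total residue zero. Thus $\partial_Z\Lambda=A_Z+A_Z^*$ with
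\[A_Z=Z^\dagger\mathbf uS'^{-1}-\oint\bigl(r_YZ^\dagger\xi r_X+r_XZ^\dagger\eta r_Y\bigr).\]
Taking traces, we get $\frac12\nabla\log\det\Lambda=\mathbf uS'^{-1}-\oint(\xi r_Xr_Y+\eta r_Yr_X)$. The last rule in \eqref{contr} therefore shows that
\[\sum_Z\epsilon_ZZA_Z^*=(1-k)\nabla\log\det\Lambda.\]
The first rule and \eqref{grads} give
\begin{align*}
\sum_Z\epsilon_ZZA_Z&=dq\,\mathbf uS'^{-1}-d\oint\bigl(\tr r_Y\cdot\xi r_X+\tr r_X\cdot\eta r_Y\bigr)\\
&=kq\,\nabla\log\det S'+k\sum_{i,j}\frac{\nabla x_i-\nabla\tilde y_j}{x_i-\tilde y_j}.
\end{align*}
The sum of the two expressions is $-\nabla\log\rho_0$. This proves \eqref{free} where $\Lambda=1$, and by equivariance in a neighborhood of our point. Consequently every smooth function $\psi$ satisfies, at our point,
\begin{equation}\label{frozen}
\dv\dv(\psi\rho_0\Lambda)=\rho_0\,\square\psi.
\end{equation}

\emph{Step 2.} We compute $\square$ on functions of $\det S'$, $x$ and $\tilde y$. Let
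\[h(\sigma)=\tr B^{-1}=\tilde f\cdot(\tr r_X-\tr r_Y).\]
At infinity $h(\sigma)=\sigma\tr S'^{-1}+O(1)$, so that $\tr S'^{-1}=\frac m{m-1}\tr(X-\tilde Y)$. By the resolvent identity for $r$,
\begin{align*}
\langle\Xi(\sigma),\Xi(\tau)\rangle&=\frac{h(\sigma)-h(\tau)}{\sigma-\tau}\\
&=\tr S'^{-1}-\sum_i\frac{\tilde f(x_i)}{(\sigma-x_i)(\tau-x_i)}+\sum_j\frac{\tilde f(\tilde y_j)}{(\sigma-\tilde y_j)(\tau-\tilde y_j)}.
\end{align*}
Hence the $2q+1$ gradients in \eqref{grads} are mutually orthogonal, with squares
\[|\nabla\log\det S'|^2=4\tr S'^{-1},\qquad|\nabla x_i|^2=-4\tilde f(x_i),\qquad|\nabla\tilde y_j|^2=4\tilde f(\tilde y_j).\]
Next, $\partial_ZB=Z^\dagger r\mathbf u+(r\mathbf u)^\dagger Z$ and $(r\mathbf u)^\dagger r\mathbf u=-\partial_\sigma B$. From \eqref{contr} we obtain
\begin{align*}
\square\log|\det B|&=\tr(B^{-1}\square B)-\sum_Z\epsilon_Z\tr\bigl((B^{-1}\partial_ZB)^2\bigr)\\
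&=2d\bigl(\tr r+\partial_\sigma\log|\det B|\bigr)h-2(2-d)\,\partial_\sigma h\\
&=2d\Bigl(\frac{p-q}\sigma\,h+\tilde f\bigl((\tr r_X)^2-(\tr r_Y)^2\bigr)\Bigr)-2(2-d)\,\partial_\sigma h.
\end{align*}
No term couples $x$ with $\tilde y$. In view of \eqref{logB}, the residue at $x_i$ yields
\[\square x_i=-4\tilde f(x_i)\Bigl(\frac a{x_i}+\frac k{x_i-1}+\frac{km}{mx_i-1}+\sum_{j\neq i}\frac{2k}{x_i-x_j}\Bigr).\]
The same formula with the opposite sign holds for $\tilde y$. The value at infinity yields $\square\log\det S'=4(\kappa+kq)\tr S'^{-1}$, and therefore
\[(\det S')^{\kappa}\,\square(\det S')^{-\kappa}=-4\kappa kq\tr S'^{-1}=\frac{4m\kappa kq}{1-m}\Bigl(\sum_ix_i-\sum_j\tilde y_j\Bigr).\]
Altogether, for every smooth function $\Psi$,
\begin{equation}\label{box}
\square\bigl((\det S')^{-\kappa}\Psi(x,\tilde y)\bigr)=\frac4{1-m}(\det S')^{-\kappa}(L_x-L_{\tilde y})\Psi.
\end{equation}

\emph{Step 3.} We have $\det S'=(1-m)^q\det\Lambda\det Y/\Delta$, and $\prod_{i,j}|x_i-\tilde y_j|$ is a constant multiple of $R/(\det Y)^q$. Hence $\rho$ is a constant multiple of $\rho_0(\det S')^{-\kappa}(\det Y)^\kappa$. The assertion follows from \eqref{frozen}, from \eqref{box} with $\Psi=F(x)\prod_jy_j^\kappa\cdot G(y)$, and from Lemma \ref{gauge}(b).
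\end{proof}

We next integrate this identity over the Grassmannian $\Sigma/U(q)$, where $\Sigma=\{s\in M_{n,q}:s^*s=1\}$ carries its invariant probability measure. Split $s\in M_{n,q}$ into blocks $s_1,s_2$ of heights $p,q$. For $b\in U(n)$ let $\mathbf u_b(s)$ be the matrix with blocks $s_1,s_2,(bs)_2$. If $s$ has rank $q$, then $\mathbf u_b(s)$ lies over $\Gamma$, with $S'=(bs)_1^*(bs)_1$. Thus $x$ and $y$ become functions on the Grassmannian. They are the elliptic coordinates with foci $0\oplus\FF^q$ and $b^{-1}(0\oplus\FF^q)$.

\begin{lemma}\label{parts}
For $\TT$ as in Proposition \ref{key} and every $b\in U(n)$,
\[\int_\Sigma(\dv\dv\TT)(\mathbf u_b(s))\,ds=0.\]
\end{lemma}

\begin{proof}
Regard $\TT$ as a function of $(s,s')\in M_{n,q}\times M_{n,q}$ through the blocks $s_1,s_2,s_2'$. Take an orthonormal real basis $(e_i)$ of the first factor and the basis $(be_i)$ of the second. Right multiplication by $\TT$ has the same symmetric matrix $(\TT_{ij})$ in both. So
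\[\dv\dv\TT=\sum_{i,j}(\partial_i\partial_j-\partial_i'\partial_j')\TT_{ij}=\sum_i(\partial_i+\partial_i')V_i,\qquad V_i=\sum_j(\partial_j-\partial_j')\TT_{ij}.\]
On the graph $s'=bs$, the right side is the divergence of the vector field $V(s)=\sum_iV_i(s,bs)e_i$, which is smooth on the matrices of rank $q$. The homogeneity of $\TT$ gives $V(sg)=\det(g^*g)^{-kn}V(s)g$.

In terms of $sg$ with $s\in\Sigma$, Lebesgue measure on $M_{n,q}$ is $\det(g^*g)^{kn}ds\,dg$, where $dg$ is a Haar measure on $GL(q)$. Choose a smooth function $\chi$ of $s^*s$, compactly supported in the matrices of rank $q$, with $\int\chi(sg)\,dg=1$ for one and hence for all $s$ of rank $q$. Then
\[\int_\Sigma\dv V\,ds=\int_{M_{n,q}}\chi\dv V=-\int_{M_{n,q}}\partial_V\chi=-\int_\Sigma\partial_V\Bigl(\int\chi(sg)\,dg\Bigr)ds=0.\qedhere\]
\end{proof}

\section{A product formula for the eigenfunctions}\label{sec_prod}

Let $\mathcal W=\{q,q+1,\ldots,2q-1\}\cup(2q-1,\infty)$. For $p\in\mathcal W$ we define a probability measure $\nu_p$ on $\{w\in M_{q,q}:w^*w\leq1\}$. For integral $p$ it is the distribution of the upper left $q\times q$ block of a Haar distributed element of $U(p)$. For $p>2q-1$ it is
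\[d\nu_p(w)=\mathrm{const}\cdot\det(1-w^*w)^{k(p-2q+1)-1}dw.\]
In both cases (see \cite[Chapter XVI]{FK} and \cite[Section 3]{R07}) its Fourier transform is the Bessel function of matrix argument
\[\int e^{i\tr\xi^*w}\,d\nu_p(w)=\sum_\lambda\frac{Z_\lambda(-\xi^*\xi/4)}{|\lambda|!\,\prod_{j=1}^q(kp-k(j-1))_{\lambda_j}},\]
where the zonal polynomials $Z_\lambda$ do not depend on $p$. So the moments of $\nu_p$ are rational functions of $p$ without poles in $\mathrm{Re}\,p>q-1$. We use them to define the $\nu_p$-integral of a polynomial for all $p$ in this half plane. It is invariant under $w\mapsto w^*$ and under unitary multiplication from either side.

For $x,y\in A$ and $v\in U(q)$, let $S,C,S',\Delta,R$ be given by \eqref{SC} and \eqref{DeltaR} with $X=\diag x$ and $Y=v(\diag y)v^*$. Put $E=S+C$ and
\begin{equation}\label{D}
\begin{gathered}
P=E^{-1/2}SE^{-1/2},\qquad Q=E^{-1/2}S'E^{-1/2},\\
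D=\sqrt{1-P}\sqrt{1-Q}-\sqrt P\,w\sqrt Q.
\end{gathered}
\end{equation}
The matrix $D$ is a contraction whenever $w$ is one. The map $\iota(t)=(1-t)/(1-mt)$ is an involution of $[0,1]$ which interchanges $\sn^2$ and $\cd^2$. Applying it componentwise, we define
\begin{equation}\label{zW}
\begin{aligned}
z=z(x,y,v,w)&=\iota(\spec D^*D)\in A,\\
W(x,y,v,w)&=\frac{R^k}{\Delta^{kq}}\left(\frac{\prod_i(1-mz_i)}{\Delta\det E}\right)^{\kappa}.
\end{aligned}
\end{equation}
In other words, if $z_i=\sn^2u_i$, then the numbers $\cd u_i$ are the singular values of $D$. The weight $W$ is continuous and strictly positive. The following is our main result.

\begin{theorem}\label{main}
Let $p\in\mathcal W$ and $m<1$. There is an orthogonal basis $(\phi_j)_{j\geq0}$ of $L^2(A,\omega)$, consisting of real-valued continuous eigenfunctions of $L$ with $\phi_j(0)=1$, such that for all $x,y\in A$,
\begin{equation}\label{product}
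\phi_j(x)\phi_j(y)=\int_{U(q)}\int\phi_j\bigl(z(x,y,v,w)\bigr)\,W(x,y,v,w)\,d\nu_p(w)\,dv.
\end{equation}
The $\phi_j$ are the only nonzero continuous solutions of \eqref{product}.
\end{theorem}

In particular, every eigenfunction with a simple eigenvalue satisfies \eqref{product} after normalization. By Proposition \ref{simple}, this applies to all eigenfunctions for almost all $(p,m)$.

For the proof, let $h$ be a real symmetric polynomial. Then $h(\spec D^*D)$ is a polynomial in $w$. So for every real $p\geq q$ we can define
\[K_h(x,y)=\int_{U(q)}\int h(\spec D^*D)\,d\nu_p(w)\;\frac{R^k}{\Delta^{kq}(\Delta\det E)^\kappa}\,dv.\]
This kernel is continuous in $(x,y,p,m)$. It is symmetric in $x$ and $y$, since interchanging $X$ and $Y$ fixes $E$ and interchanges $P$ and $Q$. We denote the associated self-adjoint operator on $L^2(A,\omega)$ by $K_h$ as well.

\begin{proposition}\label{commute}
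For all real $p\geq q$ and $m<1$, the operators $K_h$ commute with $L$ and with each other.
\end{proposition}

\begin{proof}
We first show that for all symmetric polynomials $F$ and $G$,
\begin{equation}\label{weak}
\iint K_h(x,y)\bigl((LF)(x)G(y)-F(x)(LG)(y)\bigr)\,d\omega(x)\,d\omega(y)=0.
\end{equation}

Let $m\neq0$ and let $p$ be an integer. Choose $s\in\Sigma$ and $b\in U(n)$ independently and uniformly, and let $b_{22}$ be the lower right $q\times q$ block of $b$. By Lemma \ref{parts},
\begin{equation}\label{expect}
\mathbb E\bigl[h(\spec b_{22}^*b_{22})\cdot(\dv\dv\TT)(\mathbf u_b(s))\bigr]=0.
\end{equation}
The matrices $s$ and $s'=bs$ are independent and uniform on $\Sigma$. So the joint distribution of $P=s_1^*s_1$ and $Q=s_1'^*s_1'$ is proportional to \eqref{beta}, and $\mathbf u_b(s)$ lies over $(P,1-P,Q,1-Q)$.

Complete $s$ and $s'$ to unitary matrices $(s,t)$ and $(s',t')$. Given $s$ and $s'$, we have $b=s's^*+t'ot^*$ with $o$ uniform in $U(p)$. Write $s_2=v_2\sqrt{1-P}$ with $v_2$ unitary. Since $t_2t_2^*=1-s_2s_2^*$, we have $t_2=v_2\sqrt P\,e^*$ with an isometry $e\in M_{p,q}$. The same applies to $s'$, and so
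\[b_{22}^*=v_2\bigl(\sqrt{1-P}\sqrt{1-Q}+\sqrt P\,(e^*o^*e')\sqrt Q\,\bigr)v_2'^*.\]
The matrix $-e^*o^*e'$ has distribution $\nu_p$. In \eqref{expect} we may therefore replace the first factor by $\int h(\spec D^*D)\,d\nu_p(w)$, with $D$ formed from $P$ and $Q$ as in \eqref{D}. The second factor is the restriction to $E=1$ of the invariant function $(\det E)^{kn}\dv\dv\TT$. By Proposition \ref{key} and Lemma \ref{coord}(b), the left side of \eqref{expect} is now a nonzero multiple of the left side of \eqref{weak}.

The left side of \eqref{weak} is holomorphic in $p$ for $\mathrm{Re}\,p\geq q$. Apart from rational factors, $p$ enters only through the exponents of $x_i$, $y_i$ and $(\Delta\det E)^{-1}$, which are positive and bounded. So for suitable $c>0$ the product of this function with $c^{-p}$ has polynomial growth in the half plane. By Carlson's theorem, a holomorphic function of polynomial growth in a right half plane which vanishes at the integers there is zero. This proves \eqref{weak} for all $p\geq q$, and the case $m=0$ follows by continuity.

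The symmetric polynomials form a core of $L$, so $K_h$ commutes with $L$. If $L$ has simple spectrum, it follows that $K_hK_{h'}=K_{h'}K_h$. By Proposition \ref{simple} this holds for a dense set of pairs $(p,m)$. The kernels of both products are continuous in $(p,m)$, and hence they always agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The eigenspaces of $L$ are finite-dimensional. By Proposition \ref{commute} and Lemma \ref{spectral}, there is an orthonormal basis $(\psi_j)$ of real-valued continuous joint eigenfunctions of $L$ and all $K_h$. As $\nu_p$ is now a probability measure, the kernel $K_h$ depends continuously on $h\in C(A)$. So the $\psi_j$ are eigenfunctions of $K_h$ for every continuous $h$.

For $F\in C(A)$, let $\tau F(x,y)$ be the right side of \eqref{product} with $F$ in place of $\phi_j$. This is the kernel $K_h$ with $h(\iota(z))=F(z)\prod_i(1-mz_i)^\kappa$. Hence
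\begin{equation}\label{eigen}
\int_A\tau F(x,y)\psi_j(x)\,d\omega(x)=c_j(F)\psi_j(y)
\end{equation}
with constants $c_j(F)$, and by continuity this holds at every $y\in A$.

For $y=0$ we have $\Delta=R=1$, $E=1-mX$, $Q=0$ and $D^*D=1-P=\iota(X)$. So $z=x$ and $W=1$, that is,
\begin{equation}\label{unit}
\tau F(x,0)=F(x).
\end{equation}
Now \eqref{eigen} gives $\langle F,\psi_j\rangle=c_j(F)\psi_j(0)$. The choice $F=\psi_j$ shows that $\psi_j(0)\neq0$, and then $c_j(\psi_i)=\delta_{ij}/\psi_i(0)$. Therefore $\tau\psi_i(x,y)=\psi_i(x)\psi_i(y)/\psi_i(0)$, which is \eqref{product} for $\phi_i=\psi_i/\psi_i(0)$.

Finally, let $F\neq0$ be continuous with $\tau F(x,y)=F(x)F(y)$. Then \eqref{eigen} reads $\langle F,\psi_j\rangle F=c_j(F)\psi_j$. So $F$ is a multiple of some $\psi_j$, and $F(0)=1$ by \eqref{unit}.
\end{proof}

\begin{remark}
For $m=0$ we have $E=1$, $W=1$, $P=X$ and $Q=Y$, and \eqref{product} is the product formula of \cite{RR} with $\mu=pd/2$. For $\FF=\RR$ and $p=q$, the second line of \eqref{H} vanishes and $H$ is the elliptic Calogero-Moser Hamiltonian of type $D_q$ with coupling $\frac12$. Both integrals in \eqref{product} are then taken over $O(q)$.
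\end{remark}

\section{The rank one case}\label{sec_one}

For $q=1$, the eigenvalue equation for $L$ is Heun's equation with singular points $0,1,1/m,\infty$. The $\phi_j$ are its solutions which are analytic at both $0$ and $1$. We include this case only to explain the shape of \eqref{D} and \eqref{zW}; for product identities in one variable see \cite{KM,KO}.

Let $x=\sn^2u$, $y=\sn^2u'$ and $z=\sn^2u''$. Then $R=\Delta$, the variable $v$ drops out, and
\[e:=\Delta E=1-mx-my+mxy,\qquad P=\frac{(1-m)\sn^2u}e,\qquad1-P=\frac{\cn^2u\dn^2u'}e.\]
The product formula becomes
\[\phi_j(\sn^2u)\,\phi_j(\sn^2u')=\int\phi_j(\sn^2u'')\Bigl(\frac{\dn^2u''}e\Bigr)^{\kappa}d\nu_p(w),\]
where $w$ runs through the unit ball of $\FF$ and
\begin{equation}\label{add}
\cd u''=\frac{\bigl|\cn u\,\cn u'\dn u\,\dn u'-(1-m)\,w\sn u\,\sn u'\bigr|}{1-m\sn^2u-m\sn^2u'+m\sn^2u\,\sn^2u'}.
\end{equation}
For $w=\pm1$ the right side of \eqref{add} is $|\cd(u\pm u')|$, by the classical addition theorem. If $\FF=\RR$ and $p=1$, these are the only values of $w$, and $\kappa=0$. In this case $H=-d^2/du^2$, and we recover the product formula for $\cos(j\pi u/K)$.

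For $\FF=\RR$ and general $p$, the potential of $H$ is $\frac14(p-1)(p-3)(\ns^2u+m\sn^2u)$. This is a Lam\'e potential for a lattice containing the period lattice of $\sn^2$ with index two.

\section{Hypergroup structures on the alcove}\label{sec_hyper}

We recall the notion of a hypergroup \cite{Je} in the case at hand. Let $*$ be a weakly continuous, commutative and associative convolution of the bounded Borel measures on a compact space $A$. It defines a commutative hypergroup with neutral element $0$ and trivial involution if the following conditions hold.
\begin{enumerate}
\item Each $\delta_x*\delta_y$ is a probability measure, and $\delta_x*\delta_0=\delta_x$.
\item The support of $\delta_x*\delta_y$ depends continuously on $(x,y)$ in the Hausdorff metric.
\item This support contains $0$ if and only if $x=y$.
\end{enumerate}
The characters are the nonzero real-valued $\chi\in C(A)$ with $(\delta_x*\delta_y)(\chi)=\chi(x)\chi(y)$.

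Let $p\in\mathcal W$ and $m<1$. By Lemma \ref{spectral}, we may number the $\phi_j$ so that $\phi_0$ is the strictly positive eigenfunction for the largest eigenvalue of $L$. Then $\Theta\phi_0$ is the ground state of $H$.

\begin{theorem}\label{hyper}
The measures
\[(\delta_x*\delta_y)(F)=\frac1{\phi_0(x)\phi_0(y)}\int_{U(q)}\int F(z)\,\phi_0(z)\,W(x,y,v,w)\,d\nu_p(w)\,dv,\]
with $z$ and $W$ as in \eqref{zW}, make $A$ a commutative hypergroup with neutral element $0$ and trivial involution. Moreover:
\begin{enumerate}
\item[\rm(a)] The dual space consists of the functions $\chi_j=\phi_j/\phi_0$, $j\geq0$.
\item[\rm(b)] The measure $\phi_0^2\,d\omega$ is a Haar measure, and the corresponding Plancherel measure is $\sum_j\|\phi_j\|_{L^2(\omega)}^{-2}\,\delta_{\chi_j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} states that $(\delta_x*\delta_y)(\chi_j)=\chi_j(x)\chi_j(y)$. For $j=0$ this shows that $\delta_x*\delta_y$ is a probability measure. Weak continuity is clear from the formula. By Lemma \ref{spectral} the $\chi_j$ span a dense subspace of $C(A)$. Commutativity, associativity and the neutrality of $0$ therefore follow by testing against the $\chi_j$.

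As $\phi_0W$ is strictly positive, the support of $\delta_x*\delta_y$ is the image of the fixed compact set $U(q)\times\mathrm{supp}\,\nu_p$ under $z(x,y,\cdot,\cdot)$. This implies (2).

For (3), note that $z=0$ if and only if $D$ is unitary. If $x=y$, this happens for $v=1$ and $w=-1\in\mathrm{supp}\,\nu_p$. Conversely, write $D=s^*s'$ with
\[s=\begin{pmatrix}\sqrt{1-P}\\\sqrt P\end{pmatrix},\qquad s'=\begin{pmatrix}\sqrt{1-Q}\\-w\sqrt Q\end{pmatrix}.\]
Here $s$ is an isometry and $s'$ is a contraction. If $D$ is unitary, then $s'=sD$. So $\sqrt{1-Q}=\sqrt{1-P}\,D$, and hence $P=Q$ and $S=S'$. By \eqref{SC} this means $X-Y=mX(X-Y)Y$. The map $T\mapsto XTY$ on $M_{q,q}$ has its spectrum in $[0,1]$, and $m<1$. Thus $X=Y$, and in particular $x=y$.

Part (a) is the uniqueness statement of Theorem \ref{main}. The $\chi_j$ form an orthogonal basis of $L^2(A,\phi_0^2\,d\omega)$ with $\chi_0=1$. So the identity
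\[\int_A(\delta_x*\delta_y)(F)\,\phi_0(y)^2\,d\omega(y)=\int_AF\phi_0^2\,d\omega\]
holds for $F=\chi_j$, and by density for all $F\in C(A)$. The Plancherel measure is read off from Parseval's identity.
\end{proof}

We close with two consequences whose statements do not involve the convolution. The first is a sharp pointwise bound for the excited states of $H$ in terms of the ground state. The second solves the Markov sequence problem of \cite{BH,CGL} for the basis $(\chi_j)$.

\begin{proposition}
\begin{enumerate}
\item[\rm(a)] $|\phi_j|\leq\phi_0$ on $A$ for all $j$, with equality at $0$.
\item[\rm(b)] A sequence $(c_j)$ admits a Markov operator $T$ on $C(A)$ with $T\chi_j=c_j\chi_j$ for all $j$ if and only if $c_j=\int_A\chi_j\,d\mu$ for a probability measure $\mu$ on $A$. This measure is unique.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The relation $\chi_j(x)^2=(\delta_x*\delta_x)(\chi_j)$ gives $\|\chi_j\|_\infty^2\leq\|\chi_j\|_\infty$.

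(b) Given $T$, take $\mu(F)=(TF)(0)$. Given $\mu$, take $TF(x)=(\delta_x*\mu)(F)$, which is a Markov operator by Theorem \ref{hyper}. Uniqueness follows from the density of the span of the $\chi_j$.
\end{proof}

\end{document}
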